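# Short proofs of the Jain–Zhang bounds on one-way communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain and Zhang proved two main theorems on one-way communication. One is a classical upper bound in terms of VC dimension and mutual information. The other is a quantum lower bound in terms of the rectangle bound. We prove both, with better parameters, by the same device: choose the set of Alice's inputs that minimizes a potential, and compare it with the two parts of a split. The classical proof takes a page and quotes nothing beyond Jensen's inequality, not even the Sauer–Shelah lemma. The quantum proof also uses Holevo's bound, and treats total, partial and non-Boolean functions at once.

## 1. Introduction

All sets are finite, logarithms are to base 2, $h$ is the binary entropy, and $0<\varepsilon<1/2$. Alice holds $X\in\mathcal X$ and Bob holds $Y\in\mathcal Y$, where $(X,Y)\sim\mu$. Their mutual information is the relative entropy $I=\mathrm{KL}(\mu\,\|\,\mu_X\times\mu_Y)$.

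Alice sends one message, and Bob must output $f(X,Y)$ with error probability at most $\varepsilon$. The least number of bits needed by a deterministic protocol is $\mathsf D^{1,\mu}_\varepsilon(f)$. The least number of qubits needed by a quantum protocol, without prior entanglement, is $\mathsf Q^{1,\mu}_\varepsilon(f)$. For a partial function $f:\mathcal X\times\mathcal Y\to\mathcal Z\cup\{*\}$, every output is correct where $f=*$.

For Boolean $f$, a set $S\subseteq\mathcal X$ *shatters* a tuple $(y_1,\dots,y_j)$ if $(f(x,y_1),\dots,f(x,y_j))$ takes all $2^j$ values as $x$ ranges over $S$. Thus $S$ shatters the empty tuple exactly when $S\neq\emptyset$. The dimension $\mathrm{VC}(f)$ is the greatest length of a tuple shattered by $\mathcal X$.

The *rectangle bound* $\mathrm{rec}^{1,\mu}_\varepsilon(f)$ is the minimum of $\log(1/\mu_X(S))$ over the sets $S\subseteq\mathcal X$ for which some $g:\mathcal Y\to\mathcal Z$ satisfies
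$$\Pr\big[f(X,Y)\notin\{g(Y),*\}\ \big|\ X\in S\big]\le\varepsilon .$$

### The theorems

Extending a theorem of Kremer, Nisan and Ron [2] to correlated inputs, Jain and Zhang [1, Theorem 2] proved that for total Boolean $f$ and every $\mu$,
$$\mathsf D^{1,\mu}_\varepsilon(f)\le \kappa\cdot\frac1\varepsilon\log\frac1\varepsilon\cdot\Big(\frac I\varepsilon+1\Big)\cdot\mathrm{VC}(f),\tag{A}$$
where $\kappa$ is a universal constant. They also gave a version for $k$-valued functions [1, Theorem 3].

Their other main result [1, Theorem 4] concerns product distributions $\mu$ with $r=\mathrm{rec}^{1,\mu}_\varepsilon(f)>2\log(1/\varepsilon)$. For total and partial $f$ respectively, it states that
$$\mathsf Q^{1,\mu}_{\varepsilon^3/8}(f)\ge\tfrac12(1-2\varepsilon)\big(h(\varepsilon/2)-h(\varepsilon/4)\big)(\lfloor r\rfloor-1),\tag{B}$$
$$\mathsf Q^{1,\mu}_{\varepsilon^6/(2\cdot15^4)}(f)\ge\tfrac12(1-2\varepsilon)\,\frac{\varepsilon^2}{300}\,(\lfloor r\rfloor-1).\tag{C}$$

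We prove the following stronger statements.

**Theorem 1.** For every $f:\mathcal X\times\mathcal Y\to\{0,1\}$ with $d=\mathrm{VC}(f)$, and every $\mu$,
$$\mathsf D^{1,\mu}_\varepsilon(f)\le\Big\lceil 2d\Big(\frac I\varepsilon+\log\frac{20}\varepsilon\Big)\Big\rceil .$$

**Theorem 2.** For every $f:\mathcal X\times\mathcal Y\to\mathcal Z\cup\{*\}$ and every product distribution $\mu$,
$$\mathrm{rec}^{1,\mu}_\varepsilon(f)\le 1+\frac94\log\frac{11}\varepsilon\cdot \mathsf Q^{1,\mu}_{\varepsilon/32}(f).$$

Section 4 derives (A), (B) and (C), constants included, and the $k$-valued version.

### Previous proofs

**The classical bound.** The proof in [1] rests on two substantial results: the PAC learning theorem [3] and the correlation-sampling theorem of Harsha, Jain, McAllester and Radhakrishnan [4].

The simplest published proof I know is that of Bottesch, Gavinsky and Klauck [5]. It gives $O(d(I+1)/\varepsilon)$. Alice names the nearest row in a fine net of the rows of $f$, and the substate theorem transfers the error bound from a product distribution to $\mu$. For product distributions, nets give $O(d\log(1/\varepsilon))$ [5, 6].

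The main work on this route is to bound the size of the net. The standard argument, due to Dudley [7], has three steps:

1. Draw a random sample that separates all pairs of net rows.
2. Apply the Sauer–Shelah lemma to the sample.
3. Solve the resulting implicit inequality for the size of the net.

Recently Hu, Jayant, Li, Okoroafor and Shetty [9] obtained the product bound by a greedy entropy increment in place of the random sample. Their argument could be inserted into that of [5]. It still needs the Sauer–Shelah lemma and an implicit inequality.

**The quantum bound.** The proof in [1] constructs about $r/2$ random bits adaptively, with nested Markov arguments at each step. It treats Boolean, non-Boolean and partial functions separately.

For total functions, Boddu, Jain and Lin [10] prove more: there is a classical protocol of almost the same cost and about twice the error. They use the near-optimality of the pretty good measurement and a message-compression theorem. They require $\mu$ to give no mass to $f^{-1}(*)$, so their theorem does not cover (C).

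### What is new

For Theorem 1, the new part is a direct proof of the net bound (Lemma 3). One minimization replaces all three steps above. There is no separating sample, Sauer–Shelah lemma, induction or entropy increment. We keep the outline of [5], with one line of Jensen's inequality in place of the substate theorem. Bounds of the type in Lemma 3 are classical [7], and Haussler [8] obtained the optimal exponent $d$ by a longer argument. Only the proof is, to my knowledge, new.

For Theorem 2, one minimization replaces the adaptive construction, and taking a median of Bob's output removes the case distinctions. For partial functions, the admissible error improves from order $\varepsilon^6$ to $\varepsilon/32$. The loss in communication improves from order $\varepsilon^{-2}$ to order $\log(1/\varepsilon)$.

Several ideas are borrowed. The observation behind (2) below is the one in Pajor's proof of the Sauer–Shelah lemma [11]. Shattering probabilities, and splitting inequalities for them, appear in learning theory [12, 13]. A square-root count appears in the packing argument of Mendelson and Vershynin [14], which also uses random sampling. Passing to a subset that minimizes a ratio is familiar from Petridis [15].

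## 2. The classical upper bound

Let $P,R$ be distributions with $\operatorname{supp}P\subseteq\operatorname{supp}R$, let $E$ be an event, and let $\lambda\ge0$. Concavity of the logarithm gives the standard inequality
$$\lambda P(E)-\mathrm{KL}(P\|R)=\mathbb E_{\omega\sim P}\log\frac{2^{\lambda\mathbf 1_E(\omega)}R(\omega)}{P(\omega)}\le\log\big(1+(2^\lambda-1)R(E)\big).\tag{1}$$

Given a distribution $\nu$ on $\mathcal Y$, define the *distance* between $x,x'\in\mathcal X$ to be $\Pr_{y\sim\nu}[f(x,y)\ne f(x',y)]$.

**Lemma 3.** Let $f$ be Boolean with $\mathrm{VC}(f)\le d$, and let $0<\delta\le1$. If distinct elements of a nonempty set $C\subseteq\mathcal X$ are always at distance more than $\delta$, then $|C|\le(5/\delta)^{2d}$.

*Proof.* For $S\subseteq C$, let $s_j(S)$ be the probability that $S$ shatters a tuple drawn from $\nu^j$. Put
$$K=\frac4\delta,\qquad G(S)=\sum_{j\ge0}K^j s_j(S).$$
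For nonempty $S$ we have $s_0(S)=1$, and $s_j(S)=0$ for $j>d$. Hence
$$1\le G(S)\le(1+K)^d\le(5/\delta)^d.$$

Each $y$ splits $S$ into the two sets $S_{y,b}=\{x\in S:f(x,y)=b\}$, for $b=0,1$. A tuple shattered by either part is shattered by $S$. If both parts shatter it, then $S$ also shatters the tuple extended by $y$. Averaging over the tuple and over $y\sim\nu$ gives
$$\mathbb E_y\big[s_j(S_{y,0})+s_j(S_{y,1})\big]\le s_j(S)+s_{j+1}(S).\tag{2}$$
Multiply by $K^j$ and sum over $j$:
$$\mathbb E_y\big[G(S_{y,0})+G(S_{y,1})\big]\le(1+1/K)\,G(S).\tag{3}$$

Now **choose a nonempty $S\subseteq C$ minimizing $G(S)/\sqrt{|S|}$**. Put $q_y=|S_{y,1}|/|S|$. Minimality gives
$$G(S_{y,1})\ge\sqrt{q_y}\,G(S),\qquad G(S_{y,0})\ge\sqrt{1-q_y}\,G(S),$$
and these hold trivially for an empty part. So (3) yields
$$1+\frac\delta4\ \ge\ \mathbb E_y\Big[\sqrt{q_y}+\sqrt{1-q_y}\Big]\ \ge\ 1+\mathbb E_y\big[q_y(1-q_y)\big].$$
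For the last step, note that $u=q(1-q)\le\frac14$ satisfies $(\sqrt q+\sqrt{1-q})^2=1+2\sqrt u\ge1+4u\ge(1+u)^2$.

The expected distance between two independent uniform elements of $S$ is therefore $2\,\mathbb E_y[q_y(1-q_y)]\le\delta/2$. If $|S|\ge2$, the two elements would be distinct with probability at least $\frac12$, and their expected distance would exceed $\delta/2$. So $|S|=1$. By minimality, $G(C)/\sqrt{|C|}\ge G(S)\ge1$, and thus $|C|\le G(C)^2\le(5/\delta)^{2d}$. ∎

**Proof of Theorem 1.** Take $\nu=\mu_Y$, $\lambda=I/\varepsilon+2$ and $\delta=\varepsilon2^{-\lambda}$. Let $C\subseteq\mathcal X$ be a maximal set with pairwise distances more than $\delta$. Then every $x$ is within distance $\delta$ of some $c(x)\in C$.

Alice sends $c(x)$, and Bob outputs $f(c(x),y)$. By Lemma 3, the number of bits sent is at most
$$\lceil2d\log(5/\delta)\rceil=\big\lceil2d\big(I/\varepsilon+\log(20/\varepsilon)\big)\big\rceil .$$
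The set $E$ of pairs on which Bob errs has $(\mu_X\times\mu_Y)(E)\le\delta$. Applying (1) with $P=\mu$ and $R=\mu_X\times\mu_Y$ gives
$$\lambda\,\mu(E)\le I+\log(1+\varepsilon)\le I+2\varepsilon=\lambda\varepsilon .$$
Hence $\mu(E)\le\varepsilon$. ∎

## 3. The quantum lower bound

Let $H$ denote von Neumann entropy, so $0\le H(\rho)\le m$ for a state $\rho$ on $m$ qubits. We use one textbook fact.

**Holevo's bound** [16]. Let $\rho=a\sigma+(1-a)\tau$, where $\sigma,\tau$ are states and $0<a<1$. If a measurement has outcome distributions $P_\rho,P_\sigma,P_\tau$ on these states, then
$$a\,\mathrm{KL}(P_\sigma\|P_\rho)+(1-a)\,\mathrm{KL}(P_\tau\|P_\rho)\le H(\rho)-aH(\sigma)-(1-a)H(\tau).$$

**Proof of Theorem 2.** Write $p=\mu_X$ and $L=\frac94\log(11/\varepsilon)$. Discard the inputs $x$ with $p(x)=0$. Take a protocol with error at most $\varepsilon/32$ in which Alice sends the $m$-qubit state $\rho_x$ on input $x$. For nonempty $A\subseteq\mathcal X$, let $\rho_A=\mathbb E[\rho_X\mid X\in A]$.

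Let $\mathcal X_0$ be the set of $x$ on which the error, averaged over $Y$, is at most $\varepsilon/16$. By Markov's inequality, $p(\mathcal X_0)\ge\frac12$. **Choose a nonempty $S\subseteq\mathcal X_0$ minimizing**
$$\Phi(S)=L\cdot H(\rho_S)+\log\frac1{p(S)} .$$
Then
$$\log\frac1{p(S)}\le\Phi(S)\le\Phi(\mathcal X_0)\le Lm+1.$$
It remains to find a function $g$ with error at most $\varepsilon$ on $S\times\mathcal Y$.

Fix $y$. Let $P_A$ be the distribution of Bob's output when he holds $y$ and receives $\rho_A$.

**Claim.** Let $A\subseteq S$ be nonempty and let $E\subseteq\mathcal Z$. If $P_S(E)\le\frac12$ and $P_A(E)\ge\frac78$, then $a:=p(A)/p(S)\le\varepsilon/4$.

*Proof of the claim.* The set $B=S\setminus A$ is nonempty because $P_A\ne P_S$. By minimality, $\Phi(S)\le a\Phi(A)+(1-a)\Phi(B)$. This rearranges to
$$H(\rho_S)-aH(\rho_A)-(1-a)H(\rho_B)\le\frac{h(a)}L .$$
By Holevo's bound, the left side is at least $a\,\mathrm{KL}(P_A\|P_S)$. By (1) with $\lambda=3$,
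$$\mathrm{KL}(P_A\|P_S)\ge\frac{21}8-\log\frac92>\frac49 .$$
Since $h(a)\le a\log(e/a)$, we get $\log(e/a)\ge\frac49L=\log(11/\varepsilon)$. Hence $a\le e\varepsilon/11<\varepsilon/4$, which proves the claim.

Order $\mathcal Z$ arbitrarily and **let $g(y)$ be a median of $P_S$**. The sets $E_-=\{z:z<g(y)\}$ and $E_+=\{z:z>g(y)\}$ then each have $P_S$-probability at most $\frac12$. The inputs in $S$ on which $g(y)$ is wrong form the two disjoint sets
$$A_\pm=\{x\in S:f(x,y)\in E_\pm\}.$$

On $A_\pm$, every output outside $E_\pm$ is an error of the protocol. So, for each sign, the claim leaves two possibilities. Either $p(A_\pm)/p(S)\le\varepsilon/4$, or the protocol errs with probability more than $\frac18$ given $X\in A_\pm$. In both cases,
$$\frac{p(A_\pm)}{p(S)}\le\frac\varepsilon4+8\Pr\big[X\in A_\pm\text{ and the protocol errs on }(X,y)\ \big|\ X\in S\big].$$

Add the two inequalities and average over $y\sim\mu_Y$. Since $X$ and $Y$ are independent and $S\subseteq\mathcal X_0$,
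$$\Pr\big[f(X,Y)\notin\{g(Y),*\}\ \big|\ X\in S\big]\le\frac\varepsilon2+8\cdot\frac\varepsilon{16}=\varepsilon .\qquad∎$$

## 4. Recovering the original statements

**Statement (A).** If $d=0$, the bound in Theorem 1 is zero. Otherwise, since $\log(1/\varepsilon)>1$, it is at most $2dI/\varepsilon+12d\log(1/\varepsilon)$. As $1/\varepsilon>2$, this gives (A) with $\kappa=6$.

**The $k$-valued version.** Let $f$ take values in $\{1,\dots,k\}$, with $k\ge2$. Put $\gamma=\varepsilon^2/(576k^2)$, and let $d$ be the $\gamma$-pseudo-dimension of the $[0,1]$-valued function $f/k$. This is the largest number of points $y_i$, with thresholds $w_i\in[0,1]$, such that every above/below pattern is realized by the values $f(x,y_i)/k$ for some $x$, with margin more than $\gamma$. Theorem 3 of [1] states that, for $\varepsilon<1/6$,
$$\mathsf D^{1,\mu}_{3\varepsilon}(f)\le\kappa\,\frac{k^4}{\varepsilon^5}\Big(\log\frac1\varepsilon+d\log^2\frac{dk}\varepsilon\Big)(I+\log k).$$

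Define the Boolean function $F(x,(y,j))=\mathbf 1[f(x,y)>j]$ for $1\le j<k$. In a tuple of pairs $(y_i,j_i)$ that is shattered for $F$, the $y_i$ are distinct, because two thresholds at the same $y$ are nested. The thresholds $w_i=(j_i+\frac12)/k$ give margin at least $1/(2k)>\gamma$. Hence $\mathrm{VC}(F)\le d$.

Take $j$ uniform and independent of $y$. Two inputs at distance more than $\delta$ for $f$ are then at distance more than $\delta/k$ for $F$. So Lemma 3, applied to $F$, bounds the size of the set $C$ in the proof of Theorem 1 by $(5k/\delta)^{2d}$. The rest of that proof is unchanged, and gives
$$\mathsf D^{1,\mu}_\varepsilon(f)\le\Big\lceil2d\Big(\frac I\varepsilon+\log\frac{20k}\varepsilon\Big)\Big\rceil=O\Big(\frac{d\,(I+\log k)}\varepsilon\Big).$$
This implies the stated bound.

**Statements (B) and (C).** Both error parameters are at most $\varepsilon/32$. By Theorem 2, both left sides are therefore at least $(r-1)/L$. It suffices to show that the coefficient $c$ of $\lfloor r\rfloor-1$ satisfies $cL\le1$ in each statement.

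By concavity, $h(\varepsilon/2)-h(\varepsilon/4)\le\frac\varepsilon4h'(\varepsilon/4)\le\frac\varepsilon4\log\frac4\varepsilon$. The same upper bound holds for $\varepsilon^2/300$. Thus in both cases
$$cL\le\frac9{32}(1-2\varepsilon)\,\varepsilon\,\log\frac4\varepsilon\,\log\frac{11}\varepsilon .$$
For $z>0$ we have $\log z\le\frac4{e\ln2}z^{1/4}<2.13\,z^{1/4}$. So the product of the two logarithms is at most $2.13^2\cdot44^{1/4}/\sqrt\varepsilon<12/\sqrt\varepsilon$. Also, $(1-2\varepsilon)\sqrt\varepsilon$ is largest at $\varepsilon=1/6$, where it is less than $0.28$. Hence $cL<\frac9{32}\cdot12\cdot0.28<1$, as required.
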